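\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\D}{\mathcal D}
\newcommand{\St}{\mathcal S}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Av}{Av}

\title{{\large\bf Uniqueness of symmetric structure over non-separable measure spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be a separable symmetric space on $[0,1]$ and let $\mu$ be an atomless probability measure. Denote by $X(\mu)$ the space of $\mu$-measurable functions whose rearrangements belong to $X$. If $\mu$ is separable, different spaces $X$ can give isomorphic Banach spaces $X(\mu)$. We prove that this never happens if $\mu$ is non-separable. In fact, if $Y$ is also separable and $X(\mu)$ is isomorphic to a complemented subspace of some $Y(\nu)$, then $X=Y$ or $X=L_2$. We also obtain a version for uncomplemented embeddings, and we show that uniqueness fails for Marcinkiewicz spaces.
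\end{abstract}

\section{Introduction}

A symmetric space has a {\it unique symmetric structure} if it coincides, up to an equivalent norm, with every symmetric space of the same kind that is isomorphic to it as a Banach space. For function spaces on $[0,1]$ the uniqueness problem was studied by Johnson, Maurey, Schechtman and Tzafriri \cite{JMST} and later by Kalton \cite{K}. By \cite[Theorem~7.4]{K}, if $X$ and $Y$ are separable symmetric spaces on $[0,1]$ and $X$ is isomorphic to a complemented subspace of $Y$, then $X=Y$, or $X=L_2$, or the Haar system of $X$ is equivalent to a disjoint sequence in $Y$. The third possibility cannot be removed: a single Banach space may have uncountably many different representations as a symmetric space on $[0,1]$ (see \cite{JMST} and \cite[\S\,2.g]{LT}).

In two other settings uniqueness holds without exceptions. Drewnowski \cite{D} proved that uncountable symmetric bases are unique, and even that two such bases are equivalent whenever their spans embed into each other. Recently, Guo and Huang \cite{GH} proved uniqueness for separable symmetric ideals of compact operators, answering a question of Pe{\l}czy\'nski. This leaves the question whether uniqueness holds for function spaces over a {\it non-separable} probability space. Such spaces were studied by Enflo and Rosenthal \cite{ER} in the $L_p$ case and by Plichko and Popov \cite{PP} in general. Kalton's theorem can be applied to them by passing to separable $\sigma$-subalgebras, but it gives no answer when its third possibility occurs. To our knowledge, this case has remained undecided.

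We answer the question affirmatively for all spaces with order continuous norm. Let $X$ and $Y$ be separable symmetric spaces on $[0,1]$, and let $\mu$ be non-separable. We prove that if $X(\mu)$ is isomorphic to a complemented subspace of $Y(\nu)$, then $X=Y$ or $X=L_2$. No convexity, concavity or Boyd index assumption is needed. For $X\ne L_2$ and homogeneous $\mu$ we also find all pairs $(Y,\nu)$ such that $Y(\nu)$ is isomorphic to $X(\mu)$. For spaces of finite cotype we show that mutual embeddability already forces $X=Y$, as in Drewnowski's theorem. Finally, we construct two different Marcinkiewicz spaces which are isomorphic over every homogeneous measure. Thus order continuity cannot be dropped.

As in \cite{JMST,K}, we study square functions associated with dyadic partitions, and Claim~\ref{c1} below is a version of a dichotomy used there. The new point is the treatment of the case when these square functions concentrate on small sets. Among uncountably many independent copies of $[0,1]$, the distributions of the concentrated parts must nearly repeat. One disjoint sum can then be estimated in two ways, through a single copy and through many independent copies. The first estimate involves the norm of $X$ and the second involves the norm of $L_2$. A comparison of rank one matrices with diagonal matrices plays a similar role in \cite{GH}.

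\section{Preliminaries}

General references for this section are \cite{KPS,LT}. Scalars are real. A {\it symmetric space} on $[0,1]$ is a Banach space $X\ne\{0\}$ of measurable functions such that $y\in X$ and $x^*\le y^*$ imply $x\in X$ and $\|x\|_X\le\|y\|_X$. Here $x^*$ is the non-increasing rearrangement of $|x|$. We normalize by $\|1\|_X=1$, so that $\|x\|_1\le\|x\|_X\le\|x\|_\infty$. Equality of two symmetric spaces means equality of sets with equivalence of norms.

Every symmetric space used below is separable or has the Fatou property, so conditional expectations act on it as contractions. The dilations $\sigma_\tau x(t)=x(t/\tau)\chi_{[0,\tau]}(t)$ satisfy
\begin{equation}\label{dil}
\tau\|x\|_X\le\|\sigma_\tau x\|_X\le\|x\|_X,\qquad 0<\tau\le1 .
\end{equation}
We write $X'$ for the K\"othe dual and put $\phi_X(t)=\|\chi_{[0,t]}\|_X$. If $X$ is separable, then $\phi_X(0+)=0$. If in addition $X\ne L_1$, then also $\phi_{X'}(0+)=0$.

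Let $\D_n$ be the set of dyadic intervals of length $2^{-n}$. Let $\St_n$ be the space of functions $f$ taking a constant value $f_I$ on each $I\in\D_n$, and put $\St=\bigcup_n\St_n$. If $X$ is separable, then $\St$ is dense in $X$ and
\begin{equation}\label{dual}
\|f\|_X=\sup\Big\{\int_0^1fg\,dt:\ g\in\St,\ \|g\|_{X'}\le1\Big\},\qquad f\in\St .
\end{equation}

All measures are atomless probability measures. Given such a measure $\nu$ on $\Omega$, we denote by $X(\nu)$ the space of measurable functions $x$ with $x^*\in X$, normed by $\|x\|_X=\|x^*\|_X$ (see \cite{MR,PP}). If $X$ is separable, then $X(\nu)$ is order continuous and its dual is $X'(\nu)$. For an infinite cardinal $\kappa$, we write $X(\kappa)$ for the space over $[0,1]^\kappa$ with the product measure. The coordinate functions on $[0,1]^\kappa$ are denoted by $t_\xi$, $\xi<\kappa$.

By Maharam's theorem \cite{M}, $\Omega$ is the union of at most countably many disjoint sets $\Omega_j$ of positive measure such that the normalized measure algebra of $\Omega_j$ is isomorphic to that of $[0,1]^{\kappa_j}$, for distinct infinite cardinals $\kappa_j$. We call $\Omega_j$ the {\it homogeneous component of type} $\kappa_j$. The measure is {\it non-separable} if some $\kappa_j$ is uncountable. For separable $X$, the density character of $X(\nu)$ is $\sup_j\kappa_j$.

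We need three standard consequences of this description and \eqref{dil}.
\begin{enumerate}
\item[(a)] If $\kappa_j\ge\kappa$ for some $j$, then $X(\kappa)$ is isomorphic to a complemented subspace of $X(\nu)$. (Restrict to $\Omega_j$ and take a conditional expectation.)
\item[(b)] If $\kappa_j\le\kappa$ for all $j$, then $X(\nu)$ is isomorphic to a complemented subspace of $X(\kappa)$. (The product $\Omega\times[0,1]^\kappa$ is homogeneous of type $\kappa$.)
\item[(c)] $X(\nu)$ is isomorphic to its square. (Halve each $\Omega_j$.)
\end{enumerate}
By (c) and Pe{\l}czy\'nski's decomposition method, $X(\mu)$ and $Y(\nu)$ are isomorphic as soon as each is isomorphic to a complemented subspace of the other.

Krivine's form of Grothendieck's inequality \cite[Theorem~1.f.14]{LT} states that every bounded operator $T$ between Banach lattices satisfies
\begin{equation}\label{kriv}
\Big\|\Big(\sum_i|Tx_i|^2\Big)^{1/2}\Big\|\le K_G\|T\|\,\Big\|\Big(\sum_i|x_i|^2\Big)^{1/2}\Big\|
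\end{equation}
for all finite families $\{x_i\}$, where $K_G$ is an absolute constant.

Finally, for $f\in\St$ and a symmetric space $E$ put
$$
Q_m(f,E):=\Big\|\Big(\frac1m\sum_{k=1}^mf(t_k)^2\Big)^{1/2}\Big\|_E .
$$
If $\phi_E(0+)=0$, then every uniformly bounded sequence that converges in measure converges in the norm of $E$. Hence, by the law of large numbers,
\begin{equation}\label{lln}
\lim_{m\to\infty}Q_m(f,E)=\|f\|_2\qquad\mbox{whenever }\phi_E(0+)=0 .
\end{equation}

\section{Symmetric structure over a non-separable measure is unique}

The space $L_2$ has to be excluded from the next theorem, since $L_2(\kappa)$ is isomorphic to the span of $\kappa$ independent signs, which is complemented in $L_p(\kappa)$ for $1<p<\infty$.

\begin{theorem}\label{main}
Let $X$ and $Y$ be separable symmetric spaces on $[0,1]$, $X\ne L_2$, and let $\kappa$ be an uncountable cardinal. Then $X(\kappa)$ is isomorphic to a complemented subspace of $Y(\nu)$ if and only if $X=Y$ and $\nu$ has a homogeneous component of type at least $\kappa$.
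\end{theorem}

\begin{proof}
Sufficiency is (a). We prove necessity in four steps. The first two establish general facts, which will be used again in Section~\ref{emb}.

\medskip
{\it Step 1.} Let $E$ and $F$ be symmetric spaces, and let a function $w_I\in F(\nu)$ be given for each dyadic interval $I$. Put
$$
W_n(f):=\Big(\sum_{I\in\D_n}f_I^2w_I^2\Big)^{1/2}\quad(f\in\St_n),\qquad M_n:=\max_{I\in\D_n}|w_I| .
$$

\begin{claim}\label{c1}
Suppose that $\|W_n(f)\|_F\le C\|f\|_E$ for all $n$ and all $f\in\St_n$.

{\rm(i)} If $M_n$ does not tend to zero in measure, then there is $C'$ such that $\|f\|_F\le C'\|f\|_E$ for all $f\in\St$.

{\rm(ii)} If $M_n$ tends to zero in measure but $W_n(1)$ does not, then there is $C'$ such that $\|f\|_2\le C'\|f\|_E$ for all $f\in\St$.
\end{claim}

To prove (i), choose $\delta\in(0,1)$ such that $\nu\{M_n>\delta\}>\delta$ for infinitely many $n$. Given $f\in\St$, take such an $n$ with $f\in\St_n$. Split $\{M_n>\delta\}$ into disjoint sets $G_I$, $I\in\D_n$, with $|w_I|>\delta$ on $G_I$. Enumerate $\D_n$ as $I_1,\dots,I_{2^n}$ so that $\nu(G_{I_k})$ is non-increasing. Then
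$$
\sum_{k\le l}\nu(G_{I_k})\ge\delta\, l\,2^{-n},\qquad 1\le l\le 2^n .
$$
Let $g\in\St_n$ take on $I_k$ the $k$-th largest of the numbers $|f_I|$. Then $g^*=f^*$, and the last inequality shows that $W_n(g)^*\ge\delta\,\sigma_\delta f^*$. By \eqref{dil},
$$
\delta^2\|f\|_F\le\|W_n(g)\|_F\le C\|f\|_E .
$$

To prove (ii), let $0\ne f\in\St_n$. For a permutation $\pi$ of $\D_n$, let $f^\pi$ take the value $f_{\pi(I)}$ on $I$. If $\pi$ is uniformly distributed, the random variables $f_{\pi(I)}^2$ have mean $\|f\|_2^2$ and variance at most $\|f\|_\infty^4$. They are exchangeable and have a constant sum, so their mutual covariances are non-positive. Hence, pointwise on $\Omega$,
$$
\Av_\pi\big|W_n(f^\pi)^2-\|f\|_2^2\,W_n(1)^2\big|^2\le\|f\|_\infty^4\sum_{I\in\D_n}w_I^4\le\|f\|_\infty^4M_n^2\,W_n(1)^2 .
$$
Since $|a-b|\le|a^2-b^2|/b$ for $a\ge0$ and $b>0$, it follows that
\begin{equation}\label{perm}
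\Av_\pi\big|W_n(f^\pi)-\|f\|_2W_n(1)\big|\le\frac{\|f\|_\infty^2}{\|f\|_2}\,M_n .
\end{equation}
This inequality holds for arbitrary functions $w_I$.

Now fix $f$ and let $n\to\infty$. Since $M_n\to0$ in measure, \eqref{perm} yields permutations $\pi_n$ such that $W_n(f^{\pi_n})-\|f\|_2W_n(1)\to0$ in measure. There is $\delta>0$, independent of $f$, with $\nu\{W_n(1)>\delta\}>\delta$ for infinitely many $n$. Therefore
$$
\delta^2\|f\|_2\le\limsup_{n\to\infty}\|W_n(f^{\pi_n})\|_1\le C\|f\|_E ,
$$
and Claim~\ref{c1} is proved.

\medskip
{\it Step 2.} We show that an uncountable family of sequences with shrinking supports contains the same disjoint sum in two different positions.

\begin{claim}\label{c2}
Let $\Xi$ be an uncountable set. For each $\xi\in\Xi$, let $\{H_n^\xi\}_n$ be a sequence of non-negative measurable functions with $\nu(\supp H_n^\xi)\to0$. Let each $p_n^\xi$ be either the norm of $Y(\nu)$ or a seminorm $h\mapsto\int|h|V\,d\nu$ with $V\ge0$, and assume that $p_n^\xi(H_n^\xi)<\infty$.

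Then there is $\eta\in\Xi$ with the following property. For all $m\in\mathbb N$ and $\varepsilon>0$ there are indices $n_1,\dots,n_m$, distinct $\xi_1,\dots,\xi_m\in\Xi$, pairwise disjoint functions $u_1,\dots,u_m$ and pairwise disjoint functions $u_1',\dots,u_m'$ such that $u_k^*=(u_k')^*$ and
\begin{align*}
0&\le u_k\le H_{n_k}^\eta, & p_{n_k}^\eta(H_{n_k}^\eta-u_k)&<\varepsilon,\\
0&\le u_k'\le H_{n_k}^{\xi_k}, & p_{n_k}^{\xi_k}(H_{n_k}^{\xi_k}-u_k')&<\varepsilon .
\end{align*}
In particular, $u:=\sum_ku_k$ and $u':=\sum_ku_k'$ are equimeasurable.
\end{claim}

The seminorms are order continuous and $\nu$ is atomless. So we can choose simple functions $0\le s_n^\xi\le H_n^\xi$ with $p_n^\xi(H_n^\xi-s_n^\xi)<1/n$, whose values are rational and whose level sets have rational measure. Such functions have only countably many possible distributions. For each $n$ and each of these distributions, consider the set of all $\xi$ for which $s_n^\xi$ has that distribution. The union of those sets that are finite is countable, and we take $\eta$ outside it. Then, for every $n$, there are infinitely many $\xi$ such that $s_n^\xi$ and $s_n^\eta$ are equimeasurable.

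We choose $n_k$, $\xi_k$ and $\theta_k>0$ successively. First take $n_k>2/\varepsilon$ so large that $s_k:=s_{n_k}^\eta$ satisfies $\nu(\supp s_k)<\theta_j/m$ for all $j<k$. Next take $\xi_k\notin\{\xi_1,\dots,\xi_{k-1}\}$ such that $s_k':=s_{n_k}^{\xi_k}$ is equimeasurable with $s_k$. Finally, take $\theta_k$ smaller than the measure of each non-zero level set of $s_k$. We also take it so small that deleting any set of measure $\theta_k$ from each non-zero level set changes $s_k$ and $s_k'$ by less than $\varepsilon/2$ in their respective seminorms.

The set $\bigcup_{j>k}\supp s_j$ has measure less than $\theta_k$. From each non-zero level set of $s_k$ delete a subset of measure exactly $\theta_k$ that contains its intersection with this union. Call the resulting function $u_k$. Define $u_k'$ in the same way from the functions $s_j'$. These functions have all the properties in Claim~\ref{c2}.

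\medskip
{\it Step 3.} Let $A:X(\kappa)\to Y(\nu)$ and $B:Y(\nu)\to X(\kappa)$ be bounded operators such that $BA$ is the identity. Then $B^*$ maps $X'(\kappa)$ into $Y'(\nu)$. Put $C=K_G\max(\|A\|,\|B\|)$.

Fix any sequence $\{\rho_n\}$ of measurable functions on $[0,1]^\kappa$ with values $\pm1$. For $\xi<\kappa$ and $I\in\D_n$ set
$$
h_I^\xi:=\rho_n\,\chi_I(t_\xi),\qquad y_I^\xi:=Ah_I^\xi,\qquad z_I^\xi:=B^*h_I^\xi .
$$
Then $\int y_I^\xi z_I^\xi\,d\nu=2^{-n}$. For $f\in\St_n$ define
$$
U_n^\xi(f):=\Big(\sum_{I\in\D_n}f_I^2(y_I^\xi)^2\Big)^{1/2},\qquad
V_n^\xi(f):=\Big(\sum_{I\in\D_n}f_I^2(z_I^\xi)^2\Big)^{1/2} .
$$
Since $\sum_{I\in\D_n}f_I^2(h_I^\xi)^2=f(t_\xi)^2$, inequality \eqref{kriv} gives
\begin{equation}\label{two}
\Big\|\Big(\sum_{k=1}^mU_{n_k}^{\xi_k}(f)^2\Big)^{1/2}\Big\|_Y\le
\begin{cases}
C\sqrt m\,\|f\|_X&\mbox{if }\xi_1=\dots=\xi_m,\\
C\sqrt m\,Q_m(f,X)&\mbox{if the $\xi_k$ are distinct},
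\end{cases}
\end{equation}
whenever $f\in\St_{n_k}$ for all $k$. The same estimates hold with $V,Y',X'$ in place of $U,Y,X$.

Put
$$
d_n^\xi:=\sum_{I\in\D_n}|y_I^\xi z_I^\xi|,\qquad
\Xi:=\{\xi<\kappa:\ d_n^\xi\to0\mbox{ in measure}\} .
$$
The aim of this step is to prove that {\it $\Xi$ is countable}. Suppose that it is not.

Let $f,g\in\St$ satisfy $\int_0^1fg\,dt=1$. We consider only those $n$ for which $f,g\in\St_n$. For $\xi\in\Xi$, the function $e_n^\xi:=\sum_{I\in\D_n}f_Ig_Iy_I^\xi z_I^\xi$ has integral $1$, and
$$
|e_n^\xi|\le\|fg\|_\infty\,d_n^\xi,\qquad |e_n^\xi|\le U_n^\xi(f)V_n^\xi(g) .
$$
Thus the sets $R_n^\xi:=\{|e_n^\xi|>1/2\}$ satisfy
$$
\lim_{n\to\infty}\nu(R_n^\xi)=0,\qquad\int_{R_n^\xi}U_n^\xi(f)V_n^\xi(g)\,d\nu\ge\frac12 .
$$
Apply Claim~\ref{c2} with $H_n^\xi=U_n^\xi(f)\chi_{R_n^\xi}$, $p_n^\xi(h)=\int|h|V_n^\xi(g)\,d\nu$ and $\varepsilon=1/4$. Using the first case of \eqref{two} for $V$, we obtain
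\begin{equation}\label{low}
\frac m4\le\sum_{k=1}^m\int u_kV_{n_k}^\eta(g)\,d\nu
\le\int u\Big(\sum_{k=1}^mV_{n_k}^\eta(g)^2\Big)^{1/2}d\nu
\le C\sqrt m\,\|u\|_Y\|g\|_{X'} .
\end{equation}
The functions $u_k'$ are disjoint, so $u'\le(\sum_kU_{n_k}^{\xi_k}(f)^2)^{1/2}$. By the second case of \eqref{two},
$$
\|u\|_Y=\|u'\|_Y\le C\sqrt m\,Q_m(f,X) .
$$
Insert this into \eqref{low} and let $m\to\infty$. By \eqref{lln}, we get $1\le4C^2\|f\|_2\|g\|_{X'}$. By homogeneity and \eqref{dual},
\begin{equation}\label{half}
\|f\|_X\le4C^2\|f\|_2,\qquad f\in\St .
\end{equation}

Next we check that $X\ne L_1$. Suppose that $\|\cdot\|_X\le c\|\cdot\|_1$, and take $f=g=1$ above. Let $\mathcal P$ be a finite partition of $[0,1]^\kappa$ such that all the functions $h_I^\eta$, $I\in\D_{n_k}$, $k\le m$, are constant on its cells. Since $\sum_{I\in\D_{n_k}}|h_I^\eta|=1$, for every $k$ we have
$$
u_k\le\sum_{I\in\D_{n_k}}|Ah_I^\eta|\le\sum_{J\in\mathcal P}|A\chi_J| .
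$$
The $u_k$ are disjoint, so $\|u\|_Y\le\sum_{J\in\mathcal P}\|A\chi_J\|_Y\le c\|A\|$. This contradicts \eqref{low} for large $m$.

Hence $X\ne L_1$, and \eqref{lln} holds for $E=X'$. Return to arbitrary $f,g$ with $\int_0^1 fg\,dt=1$, and apply Claim~\ref{c2} with $H_n^\xi=V_n^\xi(g)\chi_{R_n^\xi}$ and $p_n^\xi(h)=\int|h|U_n^\xi(f)\,d\nu$. The same computation, with the roles of $U$ and $V$ exchanged, gives $1\le4C^2\|f\|_XQ_m(g,X')$. In the limit, $1\le4C^2\|f\|_X\|g\|_2$. Therefore $\|f\|_2\le4C^2\|f\|_X$ for all $f\in\St$. Together with \eqref{half} this means that $X=L_2$, contrary to the hypothesis. So $\Xi$ is countable.

\medskip
{\it Step 4.} We apply Step~3 to two choices of $\{\rho_n\}$.

First let $\rho_n=1$. Fix $\xi\notin\Xi$ and put $w_I:=\min(|y_I^\xi|,|z_I^\xi|)$. By \eqref{two} with $m=1$, the assumption of Claim~\ref{c1} holds both for $(E,F)=(X,Y)$ and for $(E,F)=(X',Y')$. The Cauchy--Schwarz inequality gives
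$$
d_n^\xi\le\sum_{I\in\D_n}w_I\big(|y_I^\xi|+|z_I^\xi|\big)\le W_n(1)\big(U_n^\xi(1)+V_n^\xi(1)\big),
$$
and the last factor has $L_1$-norm at most $2C$. Since $\xi\notin\Xi$, the sequence $W_n(1)$ does not tend to zero in measure.

If $M_n\to0$ in measure, Claim~\ref{c1}(ii) gives $\|f\|_2\le C'\|f\|_X$ and $\|f\|_2\le C'\|f\|_{X'}$ on $\St$. Then $X=L_2$ by \eqref{dual}, which is excluded. So Claim~\ref{c1}(i) applies, and
$$
\|f\|_Y\le C'\|f\|_X,\qquad\|f\|_{Y'}\le C'\|f\|_{X'},\qquad f\in\St .
$$
By \eqref{dual}, the second inequality implies $\|f\|_X\le C'\|f\|_Y$ on $\St$. Thus $X=Y$.

Now suppose that every homogeneous component $\Omega_j$ of $\nu$ has type $\kappa_j<\kappa$. Put $\Omega^{(n)}=\bigcup_{j\le n}\Omega_j$. There is a set $Z_n$ of fewer than $\kappa$ bounded functions, supported in $\Omega^{(n)}$, which separates the points of $L_1(\Omega^{(n)})$. Each function $A^*z\in X'(\kappa)$ depends on countably many coordinates. So there is $\alpha_n<\kappa$ such that none of the functions $A^*z$, $z\in Z_n$, depends on $t_{\alpha_n}$.

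Take $\rho_n=\operatorname{sign}(t_{\alpha_n}-1/2)$, and let $\xi$ be different from all the $\alpha_n$. Integration in $t_{\alpha_n}$ gives
$$
\int y_I^\xi z\,d\nu=\int_{[0,1]^\kappa}\rho_n\,\chi_I(t_\xi)\,A^*z=0,\qquad I\in\D_n,\ z\in Z_n .
$$
Hence $d_n^\xi$ vanishes on $\Omega^{(n)}$. Since $\nu(\Omega^{(n)})\to1$, all such $\xi$ belong to $\Xi$. This contradicts Step~3 and finishes the proof.
\end{proof}

\begin{corollary}\label{unique}
Let $X$ and $Y$ be separable symmetric spaces on $[0,1]$, and let $\mu$ be non-separable.

{\rm(i)} If $X(\mu)$ is isomorphic to a complemented subspace of $Y(\nu)$, then $X=Y$ or $X=L_2$.

{\rm(ii)} If $X(\mu)$ is isomorphic to $Y(\nu)$, then $X=Y$.
\end{corollary}

\begin{proof}
Part (i) follows from (a) and Theorem~\ref{main} with $\kappa=\aleph_1$. In (ii) the measure $\nu$ is non-separable as well. If $X\ne Y$, then (i), applied in both directions, gives $X=L_2=Y$, which is a contradiction.
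\end{proof}

\begin{corollary}\label{class}
Under the hypotheses of Theorem~\ref{main}, $X(\kappa)$ is isomorphic to $Y(\nu)$ if and only if $X=Y$ and $\kappa$ is the largest of the types of the homogeneous components of $\nu$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{main} and a comparison of density characters. Sufficiency follows from (a)--(c).
\end{proof}

For example, let the components of $\nu$ have types $\aleph_1,\aleph_2,\dots$ Then $X(\nu)$ and $X(\aleph_\omega)$ have the same density character, but they are isomorphic only when $X=L_2$. For the classical case of $L_p$-spaces, compare \cite{ER,La}. We do not attempt to classify, for a fixed $X$, the spaces $X(\nu)$ over measures that have no component of largest type.

\section{Embeddings into spaces of finite cotype imply inclusions}\label{emb}

The next theorem should be compared with \cite[Theorem~5.1]{JMST}. There the measure is separable, and a third alternative involving the Haar system is again present.

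\begin{theorem}\label{embed}
Let $X$ and $Y$ be separable symmetric spaces on $[0,1]$, let $Y$ have finite cotype, and let $\mu$ be non-separable. If $X(\mu)$ is isomorphic to a subspace of $Y(\nu)$, then $X\subset Y$ or $X=L_2$.
\end{theorem}

\begin{proof}
By (a), there is an isomorphic embedding $A:X(\aleph_1)\to Y(\nu)$. Define $y_I^\xi$ and $U_n^\xi(f)$ as above, with $\rho_n=1$, and write $S_n^\xi=U_n^\xi(1)$.

In any Banach lattice, $\|(\sum|x_i|^2)^{1/2}\|$ is at most a constant multiple of the average of $\|\sum\pm x_i\|$. In a lattice of finite cotype the reverse estimate holds as well, by Maurey's theorem \cite[Theorem~1.d.6 and \S\,1.f]{LT}. Together with \eqref{kriv}, this gives a constant $C$ such that
\begin{equation}\label{both}
\frac1C\Big\|\Big(\sum_kf_k(t_{\xi_k})^2\Big)^{1/2}\Big\|_X
\le\Big\|\Big(\sum_kU_{n_k}^{\xi_k}(f_k)^2\Big)^{1/2}\Big\|_Y
\le C\Big\|\Big(\sum_kf_k(t_{\xi_k})^2\Big)^{1/2}\Big\|_X
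\end{equation}
for all finite families of indices $\xi_k,n_k$ and functions $f_k\in\St_{n_k}$.

Assume that $X\not\subset Y$. For $l\le n$ put $M_{l,n}^\xi:=\max_{J\in\D_l}U_n^\xi(\chi_J)$. Then, for every $\xi$,
\begin{equation}\label{small}
\lim_{l\to\infty}\ \sup_{n\ge l}\int\min(1,M_{l,n}^\xi)\,d\nu=0 .
\end{equation}
Indeed, otherwise there are $n(l)\ge l$ such that $M_{l,n(l)}^\xi$ does not tend to zero in measure. Claim~\ref{c1}(i), applied to $w_J=U_{n(l)}^\xi(\chi_J)$, $J\in\D_l$, would then give $X\subset Y$. We deduce from \eqref{small} that $X=L_2$.

\medskip
{\it Step 1.} We prove that $\|f\|_X\le2C^2\|f\|_2$ for $f\in\St$.

We use the subsequence splitting property (see \cite{W}). For each $\xi$ there are an infinite set $N_\xi\subset\mathbb N$ and sets $R_n^\xi$, $n\in N_\xi$, such that $\nu(R_n^\xi)\to0$ and
\begin{equation}\label{equi}
\lim_{\nu(G)\to0}\ \sup_{n\in N_\xi}\|S_n^\xi\chi_{G\setminus R_n^\xi}\|_Y=0 .
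\end{equation}
To see this, use Helly's theorem to find a subsequence along which $(S_n^\xi)^*$ converges a.e.\ to a function $h$. Since $Y$ contains no copy of $c_0$, it has the Fatou property, and so $h\in Y$. On each interval $(\delta,1]$ the convergence is bounded. Hence $(S_n^\xi)^*\chi_{(\delta_n,1]}\to h$ in $Y$ if $\delta_n\to0$ slowly enough. It remains to take for $R_n^\xi$ a set of measure $\delta_n$ on which $S_n^\xi$ is largest.

Fix $0\ne f\in\St$, $m\in\mathbb N$ and $\varepsilon>0$. Let $l$ be such that $f\in\St_l$, let $\pi$ be a permutation of $\D_l$, and let $n\in N_\xi$, $n\ge l$. The function
$$
\Delta_{n,\pi}^\xi:=\big|U_n^\xi(f^\pi)-\|f\|_2S_n^\xi\big|\,\chi_{\Omega\setminus R_n^\xi}
$$
is at most $\|f\|_\infty S_n^\xi\chi_{\Omega\setminus R_n^\xi}$. By \eqref{equi}, there is $\theta>0$, independent of $l$, $n$ and $\pi$, such that $\int\min(1,\Delta_{n,\pi}^\xi)\,d\nu<\theta$ implies $\|\Delta_{n,\pi}^\xi\|_Y<\varepsilon$. On the other hand, \eqref{perm} gives
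$$
\Av_\pi\Delta_{n,\pi}^\xi\le\frac{\|f\|_\infty^2}{\|f\|_2}\,M_{l,n}^\xi .
$$
By \eqref{small}, we can therefore fix $l$ so that for each $n\in N_\xi$, $n\ge l$, some $\pi$ satisfies $\|\Delta_{n,\pi}^\xi\|_Y<\varepsilon$. One permutation $\pi$ serves infinitely many $n$. Denote the corresponding function $f^\pi$ by $f_\xi$, and keep only these $n$ in $N_\xi$.

Apply Claim~\ref{c2}, with the norm of $Y(\nu)$, to the sequences $\{U_n^\xi(f_\xi)\chi_{R_n^\xi}\}_{n\in N_\xi}$, each enumerated in increasing order. We obtain $n_k\in N_\eta$ and $n_k'\in N_{\xi_k}$ such that
$$
U_{n_k}^\eta(f_\eta)\le\|f\|_2S_{n_k}^\eta+u_k+r_k,\qquad u_k'\le U_{n_k'}^{\xi_k}(f_{\xi_k}),
$$
where $r_k\ge0$ and $\|r_k\|_Y<2\varepsilon$. The functions $f_{\xi_k}(t_{\xi_k})$ are independent and are distributed as $f$. So \eqref{both} yields $\|u\|_Y=\|u'\|_Y\le C\sqrt m\,Q_m(f,X)$, and then
$$
C^{-1}\sqrt m\,\|f\|_X\le C\sqrt m\,\|f\|_2+C\sqrt m\,Q_m(f,X)+2m\varepsilon .
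$$
Let $\varepsilon\to0$ and then $m\to\infty$. By \eqref{lln}, the required inequality follows.

\medskip
{\it Step 2.} We prove the reverse estimate. By \eqref{small}, $M_{n,n}^\xi\to0$ in measure. If for some $\xi$ the sequence $S_n^\xi$ does not tend to zero in measure, then Claim~\ref{c1}(ii) with $w_I=y_I^\xi$ gives $\|f\|_2\le C'\|f\|_X$ on $\St$.

Otherwise $U_n^\xi(f)\to0$ in measure for all $\xi$ and all $f\in\St$. Fix $f$, $m$ and $\varepsilon$, and apply Claim~\ref{c2}, with the norm of $Y(\nu)$, to the functions $U_n^\xi(f)\chi_{\{U_n^\xi(f)>\varepsilon\}}$. Then $\|U_{n_k}^{\xi_k}(f)-u_k'\|_Y<2\varepsilon$ and $u_k\le U_{n_k}^\eta(f)$. By \eqref{both},
$$
C^{-1}\sqrt m\,Q_m(f,X)\le\|u'\|_Y+2m\varepsilon=\|u\|_Y+2m\varepsilon\le C\sqrt m\,\|f\|_X+2m\varepsilon .
$$
Passing to the limit as before, we get $\|f\|_2\le C^2\|f\|_X$. In both cases $X=L_2$.
\end{proof}

\begin{corollary}
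Let $X$ and $Y$ be separable symmetric spaces of finite cotype, and let $\mu$ be non-separable. If each of the spaces $X(\mu)$ and $Y(\nu)$ embeds isomorphically into the other, then $X=Y$.
\end{corollary}

\begin{proof}
Both measures are non-separable. If $X\ne Y$, we may assume by symmetry that $X\not\subset Y$. Then $X=L_2$ by Theorem~\ref{embed}. Every closed subspace of $X(\mu)$ is now complemented, so Corollary~\ref{unique}(i) gives $Y=L_2=X$, a contradiction.
\end{proof}

\section{Different Marcinkiewicz spaces which are isomorphic}

We now show that Corollary~\ref{unique} does not extend to spaces whose norm is not order continuous. The weights below are modelled on an example of an Orlicz function from \cite{JMST}. The use of widely separated scales, which behave like an $l_\infty$-sum, is familiar from Leung's work on weak $L_p$ spaces \cite{Le}. To carry it out over a non-separable measure we use hypercontractivity.

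\begin{theorem}
There are Marcinkiewicz spaces $M_+\ne M_-$ on $[0,1]$ such that $M_+(\kappa)$ is isomorphic to $M_-(\kappa)$ for every infinite cardinal $\kappa$.
\end{theorem}

\begin{proof}
{\it Step 1.} We define the spaces. Put
$$
\gamma(s):=\frac1{16}\sum_{j=1}^\infty\big(1-\cos(2\pi3^{-j}s)\big),\qquad
\psi_\pm(t):=t^{1/2}\exp\big(\pm\gamma(\ln(1/t))\big) .
$$
Then $|\gamma'|\le\pi/16<1/4$. Moreover,
$$
|\gamma(a+s)-\gamma(a)|\le\frac1{16}\sum_{j=1}^\infty\min(2,2\pi3^{-j}s)=o(s)\qquad(s\to\infty),
$$
uniformly in $a$. Hence, for all $b,t\in(0,1]$ and $r>0$,
\begin{equation}\label{ratio}
t^{3/4}\le\frac{\psi_\pm(bt)}{\psi_\pm(b)}\le t^{1/4},\qquad
C_r^{-1}t^{1/2+r}\le\frac{\psi_\pm(bt)}{\psi_\pm(b)}\le C_rt^{1/2-r} .
\end{equation}
Let $M_\pm$ be the Marcinkiewicz spaces with the norms
$$
\|x\|_\pm:=\sup_{0<t\le1}\frac{\psi_\pm(t)}t\int_0^tx^*(s)\,ds .
$$
By \eqref{ratio}, their fundamental functions are $\psi_\pm$, we have $\|1/\psi_\pm\|_\pm\le4$, and $M_\pm\subset L_p$ for every $p<2$. Since $\gamma(3^k/2)\ge k/8$, the ratio $\psi_+/\psi_-$ is unbounded. So $M_+\ne M_-$.

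For $j\le k$, the number $2\pi3^{-j}\cdot3^k/2$ is an odd multiple of $\pi$. It follows that $\gamma(3^k/2+s)-\gamma(3^k/2)\to-\gamma(s)$ uniformly on bounded sets. With $\beta_k:=\exp(-3^k/2)$, this means that
\begin{equation}\label{rec}
\lim_{k\to\infty}\frac{\psi_\mp(\beta_kt)}{\psi_\mp(\beta_k)}=\psi_\pm(t)
\end{equation}
uniformly on each interval $[\tau,1]$, $\tau>0$.

\medskip
{\it Step 2.} We realize $M_+(\kappa)$ on $K=\{-1,1\}^\kappa$ and $M_-(\kappa)$ on $[0,1]\times K$. Both measure spaces are homogeneous of type $\kappa$.

For $0<\lambda<1$, consider the operator on $L_1(K)$ that multiplies each Walsh function of degree $d$ by $\lambda^d$. It is a convolution with a probability measure, and so it is a contraction on $M_+(\kappa)$. By the Bonami--Beckner inequality \cite{Be,Bo}, it is a contraction from $L_p$ to $L_q$ whenever $1<p<q$ and $\lambda^2\le(p-1)/(q-1)$. This condition can be met with $p<2<q$.

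Let $T_n$ be this operator for $\lambda=1-2^{-n}$. Then $T_nx\to x$ in $L_1$ for every $x\in L_1(K)$. Moreover, there are $q_n>2$ and $c_n<\infty$ such that
\begin{equation}\label{hyp}
(T_nx)^*(t)\le\min\big(1/\psi_+(t),\,c_nt^{-1/q_n}\big)\qquad\mbox{if }\|x\|_+\le1 .
\end{equation}
By \eqref{ratio}, we can choose $0<\tau_n<2^{-n}$ so that
\begin{equation}\label{tail}
c_nt^{-1/q_n}\,\frac{\psi_-(bt)}{\psi_-(b)}\le2^{-n},\qquad 0<t\le\tau_n,\quad 0<b\le1 .
\end{equation}
Then, by \eqref{rec}, we choose $b_n$ among the numbers $\beta_k$ so that $b_1\le1/2$, $b_{n+1}\le\tau_nb_n$ and
\begin{equation}\label{mid}
\frac12\psi_+(t)\le\frac{\psi_-(b_nt)}{\psi_-(b_n)}\le2\psi_+(t),\qquad\tau_n\le t\le1 .
\end{equation}
Let $R_n\subset[0,1]$ be disjoint intervals of length $b_n$, and define
$$
Ax:=\sum_{n=1}^\infty y_n,\qquad y_n(s,\omega):=\frac{\chi_{R_n}(s)\,T_nx(\omega)}{\psi_-(b_n)} .
$$

Let $\|x\|_+\le1$. We have $y_n^*(b_nt)=(T_nx)^*(t)/\psi_-(b_n)$. So \eqref{hyp}--\eqref{mid} give
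$$
\psi_-\,y_n^*\le2^{-n}\chi_{(0,\tau_nb_n]}+2\chi_{(\tau_nb_n,b_n]} .
$$
Split $y_n$ into disjoint parts $y_n'$ and $y_n''$, equimeasurable with the restrictions of $y_n^*$ to these two intervals. Then $\|y_n'\|_-\le4\cdot2^{-n}$. The intervals $(\tau_nb_n,b_n]$ are disjoint, so $\sum_ny_n''$ is equimeasurable with a function dominated by $2/\psi_-$. Hence $\|Ax\|_-\le4+8=12$.

\medskip
{\it Step 3.} We construct a left inverse of $A$. For $y\in M_-(\kappa)$ put
$$
B_ny(\omega):=\frac{\psi_-(b_n)}{b_n}\int_{R_n}y(s,\omega)\,ds .
$$
If $G\subset K$ has measure $t>0$, then $R_n\times G$ has measure $b_nt$, and therefore
$$
\int_G|B_ny|\le t\,\frac{\psi_-(b_n)}{\psi_-(b_nt)}\,\|y\|_- .
$$
By \eqref{ratio}, the right-hand side is at most $t^{1/4}\|y\|_-$. So the sequence $\{B_ny\}$ is uniformly integrable. Let $By$ be its weak limit in $L_1(K)$ along a fixed free ultrafilter. The map $B$ is linear.

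By \eqref{mid}, the same right-hand side is at most $2t\|y\|_-/\psi_+(t)$ as soon as $\tau_n\le t$. Hence $\|By\|_+\le2\|y\|_-$. Finally, $B_nAx=T_nx\to x$ in $L_1$, and so $BAx=x$.

Thus $M_+(\kappa)$ is isomorphic to a complemented subspace of $M_-(\kappa)$. Relations \eqref{ratio} and \eqref{rec} are symmetric in the two signs, so the same holds with the spaces exchanged. The decomposition method now shows that they are isomorphic.
\end{proof}

\end{document}
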